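# A short proof of the Isaev–Novikov stability estimates for the Gel'fand inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the effectivized Hölder-logarithmic stability estimates of Isaev and Novikov, in both $L^2$ and $L^\infty$, with their full dependence on all parameters. No Green function, resolvent estimate or Carleman estimate is used. We invert the symbol of the conjugated equation only outside a thin spherical shell, and correct for the shell and the potential in one Neumann series. A separate supplement shows that the same construction also gives better exponents.

## 1. The theorem

Let $D\subset\mathbb R^3$ be a bounded domain with $C^2$ boundary, and let $R=\max_{\overline D}|x|$. Let $E\in\mathbb R$ and $\|v_j\|_{L^\infty(D)}\le N$ for $j=1,2$. Assume that $E$ is not a Dirichlet eigenvalue of $-\Delta+v_j$ in $D$. Then the equation

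$$(-\Delta+v_j-E)\psi=0\quad\text{in }D \tag{1}$$

has a unique $H^2(D)$ solution with the boundary values of any given $H^2(D)$ function. This standard fact defines the Dirichlet-to-Neumann map $\Phi_j:\psi|_{\partial D}\mapsto\partial_\nu\psi|_{\partial D}$.

Functions on $D$ are extended by zero. Put $w=v_2-v_1$ and $M=1+N$, and let $\delta>0$ satisfy

$$\|\Phi_2-\Phi_1\|_{L^\infty(\partial D)\to L^\infty(\partial D)}\le\delta .$$

We use the unitary Fourier transform $\hat f(\xi)=(2\pi)^{-d/2}\int_{\mathbb R^d} e^{-i\xi\cdot x}f(x)\,dx$. In this normalization the norms of [9] are

$$\|w\|_{H^m}=\|(1+|\xi|^2)^{m/2}\hat w\|_2,\qquad \|w\|_{W^m}=(2\pi)^{-3/2}\|(1+|\xi|^2)^{m/2}\hat w\|_\infty .$$

The letter $C$ denotes constants that depend only on $D$.

**Theorem 1** (Isaev–Novikov [9, Theorems 1.1 and 1.2]). *There are $A,\alpha,\beta>0$, depending only on $D$, with the following property. Let $\tau\in(0,1]$ and suppose that*

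$$\Lambda:=\alpha E+\beta(1-\tau)^2\ln^2(3+\delta^{-1})>0 .$$

*(a) If $m>0$ and $\|w\|_{H^m}<\infty$, then*

$$\|w\|_{2}\le A\Lambda^{1/2}\delta^\tau+2\,M^{4m/3}\,\|w\|_{H^m}\,\Lambda^{-m/3}.$$

*(b) If $m>3$ and $\|w\|_{W^m}<\infty$, then*

$$\|w\|_{\infty}\le A\Lambda^{1/2}\delta^\tau+\frac{8\pi}{m-3}\,M^{2(m-3)/3}\,\|w\|_{W^m}\,\Lambda^{-(m-3)/6}.$$

This covers every case of [9], including $E<0$ and $\tau=1$. For $E=0$, $\tau=1$ the bounds in [9] are infinite. If $\Phi_1=\Phi_2$, taking $\tau=1/2$ and $\delta\to0$ gives $w=0$.

### Previous work

Alessandrini [2] proved logarithmic stability using the exponential solutions of Sylvester and Uhlmann [15]. Novikov [14] obtained the logarithmic exponent $m-3$ at $E=0$ by a $\bar\partial$-method, assuming that both potentials are regular. Stability that increases with the energy was proved in [10, 8, 11].

The only earlier proof of Theorem 1 that I know is the one in [9]. It uses Faddeev's solutions $e^{ik\cdot x}\mu(x,k)$ and his generalized scattering amplitude. It rests on two quoted theorems about the Faddeev Green function $g(x,k)$:

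- the pointwise bound $|g(x,k)|\le C/|x|$, uniform in $k$, of Henkin and Novikov [7];
- the weighted $L^2$ operator bound $O(|k|^{-1})$, formulated by Lavine and Nachman and proved in Weder [16].

The usual shortcuts do not directly replace these results. Hähner's Fourier series construction [6], used in [11], gains $1/|\operatorname{Im}k|$ rather than $1/|k|$. The outgoing resolvent, used recently by Liimatainen, Salo and Trad [13] for related estimates, treats real $k$ only. General theorems on fundamental solutions, as used in [10, 12], are again a substantial outside input.

### What is new

1. **Both Green function theorems are eliminated.** Lemma 2 constructs the solutions from scratch, using a bounded, square-integrable Fourier multiplier. The $L^2$ bound is then Plancherel's theorem, and the $L^\infty$ bound is the Cauchy–Schwarz inequality. Real and complex phases, and both signs of $E$, are treated together.
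2. **One computation gives both (a) and (b).** It replaces the two separate three-case arguments of [9].
3. **The construction also gives better exponents.** Section 4, which is not needed for Theorem 1, raises the logarithmic exponents $2m/3$ and $(m-3)/3$ to $m$ and $m-3$.

I keep the classical outline of [2, 9]: insert exponential solutions into Alessandrini's identity, then separate low and high frequencies. Lemma 1 is an elementary case of the trace inequality of Agmon and Hörmander [1]. Restoring a small set of missing frequencies by a Neumann series is an idea from signal recovery; see Donoho and Stark [4]. No result from the references is used in the proofs.

## 2. Exponential solutions

**Lemma 1.** *If $f\in L^2(\mathbb R^d)$, $d\geq 2$, vanishes for $|x|>R$, then for every $t>0$*

$$\int_{|\eta|=t}|\hat f|^2\,dS\le 2R\,\|f\|_2^2 .$$

*Proof.* The function $\hat f$ is smooth and tends to zero at infinity. So for each unit vector $\omega$,

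$$t^{d-1}|\hat f(t\omega)|^2\le 2\int_t^\infty|\hat f(s\omega)|\,|\nabla\hat f(s\omega)|\,s^{d-1}\,ds .$$

Integrating over $\omega$ gives the bound $2\|\hat f\|_2\|\nabla\hat f\|_2=2\|f\|_2\|xf\|_2\le2R\|f\|_2^2$. ∎

Write $e_a(x)=e^{ia\cdot x}$.

**Lemma 2.** *Let $\|v\|_{L^\infty(D)}\le N$ and $\kappa\ge 1+256RN$. Let $a,b\in\mathbb R^3$ satisfy $a\cdot b=0$ and $|a|^2=E+|b|^2=\kappa^2$. Then there is a continuous $u\in H^2(\mathbb R^3)$ such that $\psi=e^{b\cdot x}(e_a+u)$ solves $(-\Delta+v-E)\psi=0$ in $D$, and*

$$\|u\|_2\le CN/\kappa,\qquad \|u\|_\infty\le CN .$$

*Proof.* We need $(P+v)(e_a+u)=0$ in $D$, where $P=-\Delta-2b\cdot\nabla-\kappa^2$. The symbol of $P$ is

$$\sigma(\eta)=|\eta|^2-\kappa^2-2i\,b\cdot\eta ,$$

so $Pe_a=0$. Put

$$\varepsilon=\frac1{64R},\qquad S=\{\eta\in\mathbb R^3:\ ||\eta|-\kappa|<\varepsilon\}.$$

Let $\Pi$ and $G$ be the Fourier multipliers with symbols $1_S$ and $1_{S^c}/\sigma$. Then $PG=I-\Pi$.

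The real part of $\sigma$ gives $|\sigma(\eta)|\ge||\eta|-\kappa|\,(|\eta|+\kappa)$. Hence $|\sigma|\ge\varepsilon\kappa$ outside $S$, and

$$\int_{S^c}\frac{d\eta}{|\sigma(\eta)|^2}\le4\pi\int_{|t-\kappa|\ge\varepsilon}\frac{dt}{(t-\kappa)^2}=\frac{8\pi}{\varepsilon}.$$

Since $|\sigma|$ grows quadratically, $G$ maps $L^2$ into $H^2$. By Plancherel and Cauchy–Schwarz,

$$\|Gf\|_2\le\frac{\|f\|_2}{\varepsilon\kappa},\qquad \|Gf\|_\infty\le\|\widehat{Gf}\|_1\le C\|f\|_2 . \tag{2}$$

In particular $Gf$ is continuous.

Seek $u=Gf$ with $f\in L^2(D)$. The equation in $D$ becomes

$$f-1_D\Pi f+vGf=-v\,e_a . \tag{3}$$

Integrating Lemma 1 over the radii of $S$ gives $\|\Pi f\|_2^2\le4\varepsilon R\|f\|_2^2$, that is, $\|\Pi f\|_2\le\frac14\|f\|_2$. By (2) and the assumption on $\kappa$, also $\|vGf\|_2\le\frac14\|f\|_2$. So the Neumann series solves (3) in $L^2(D)$, with $\|f\|_2\le2\|ve_a\|_2\le CN$. Now (2) gives both bounds for $u$. ∎

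## 3. Proof of Theorem 1

We first recall Alessandrini's inequality. If $\psi_j\in H^2(D)$ solve (1) for $j=1,2$, then

$$\Big|\int_D w\,\psi_1\psi_2\Big|\le|\partial D|\,\delta\,\|\psi_1\|_{L^\infty(\partial D)}\|\psi_2\|_{L^\infty(\partial D)} . \tag{4}$$

To see this, subtract from $\psi_2$ the solution for $v_1$ with the same boundary values. The difference $z$ vanishes on $\partial D$ and satisfies $(-\Delta+v_1-E)z=-w\psi_2$ and $\partial_\nu z=(\Phi_2-\Phi_1)\psi_2$. Green's formula gives $\int_Dw\psi_1\psi_2=\int_{\partial D}\psi_1\,\partial_\nu z$, and (4) follows.

From now on let

$$\rho=\frac{1-\tau}{2R}\ln(3+\delta^{-1}),\qquad \kappa=\sqrt{E+\rho^2}, \tag{5}$$

and assume $E+\rho^2>0$. With the constants chosen below, this is the condition $\Lambda>0$.

**Lemma 3.** *For $|\xi|\le1+\kappa$,*

$$|\hat w(\xi)|\le CM^2\big(\delta^\tau+\|w\|_2/\kappa\big).$$

*Proof.* We always have $|\hat w|\le C\|w\|_2$ and $|\hat w|\le CN$. The first bound suffices if $\kappa<1+256RN$, and the second suffices if $\delta>1$. So assume $\kappa\ge1+256RN$ and $\delta\le1$.

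Then $|\xi|\le2\kappa$. Choose orthonormal vectors $\theta,\theta'$ perpendicular to $\xi$, and put

$$a_{1,2}=-\xi/2\pm\sqrt{\kappa^2-|\xi|^2/4}\;\theta' .$$

These vectors have length $\kappa$, are perpendicular to $\theta$, and have sum $-\xi$. Lemma 2 gives solutions of (1) of the form

$$\psi_1=e^{\rho\theta\cdot x}(e_{a_1}+u_1),\qquad \psi_2=e^{-\rho\theta\cdot x}(e_{a_2}+u_2).$$

On $\partial D$ we have $|\psi_j|\le CMe^{\rho R}$. Moreover $e^{2\rho R}\delta=(1+3\delta)^{1-\tau}\delta^\tau\le4\delta^\tau$. Expanding $\psi_1\psi_2$ in (4) therefore gives

$$(2\pi)^{3/2}|\hat w(-a_1-a_2)|\le C_1M^2\delta^\tau+\Big|\int_D w\,(e_{a_2}+u_2)\,u_1\Big|+\Big|\int_D w\,e_{a_1}u_2\Big| \tag{6}$$

with $C_1=C_1(D)$. By Lemma 2 and Cauchy–Schwarz, each of the last two terms is at most $CM^2\|w\|_2/\kappa$. ∎

*Proof of Theorem 1.* Take $p=2$ in case (a) and $p=1$ in case (b). In both cases $\|\hat w\|_p$ is finite and $\|w\|_2\le C\|\hat w\|_p$; for $p=1$ this follows from $\|w\|_\infty\le(2\pi)^{-3/2}\|\hat w\|_1$. So Lemma 3 gives a constant $K=K(D)\ge1$ with

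$$|\hat w(\xi)|\le\frac{KM^2}{\kappa}\big(\kappa\delta^\tau+\|\hat w\|_p\big)\qquad\text{for }|\xi|\le1+\kappa .$$

Set $A=10K$, $\alpha=A^{-2}$ and $\beta=(2RA)^{-2}$. Then $\kappa=A\Lambda^{1/2}$. Let

$$r=\Big(\frac{\kappa}{AM^2}\Big)^{p/3}=M^{-2p/3}\Lambda^{p/6}.$$

We have $r\le1+\kappa$ and $(4\pi r^3/3)^{1/p}\le\kappa/(2KM^2)$. Hence

$$\|\hat w\|_{L^p(|\xi|\le r)}\le\tfrac12\big(\kappa\delta^\tau+\|\hat w\|_p\big).$$

Adding the part $|\xi|>r$ and absorbing $\frac12\|\hat w\|_p$, we get

$$\|\hat w\|_p\le A\Lambda^{1/2}\delta^\tau+2\|\hat w\|_{L^p(|\xi|>r)} . \tag{7}$$

The definitions of the norms give, in cases (a) and (b) respectively,

$$\|\hat w\|_{L^2(|\xi|>r)}\le r^{-m}\|w\|_{H^m},\qquad (2\pi)^{-3/2}\|\hat w\|_{L^1(|\xi|>r)}\le\frac{4\pi\, r^{3-m}}{m-3}\|w\|_{W^m}. \tag{8}$$

Insert (8) and the value of $r$ into (7). Since $\|w\|_2=\|\hat w\|_2$ and $\|w\|_\infty\le(2\pi)^{-3/2}\|\hat w\|_1$, we obtain (a) and (b). ∎

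This completes the proof of both theorems of [9].

## 4. Supplement: better exponents

The operator on the left of (3) does not depend on $a$. We can therefore estimate the errors in (6) on average, instead of one frequency at a time. Averaging over exponential solutions was used by Haberman and Tataru [5] to prove uniqueness. Chen, Jiang, Liu and Tao [3], also for uniqueness, fix the real exponent and exploit linearity in the oscillating factor, as we do here.

**Theorem 2.** *There is $c=c(D)>0$ with the following property. Let $\tau\in(0,1]$, let $\kappa>0$ be given by (5), and let $0<r\le c\kappa/M^2$. Then*

$$\|w\|_2\le CM^2r^{3/2}\delta^\tau+2r^{-m}\|w\|_{H^m}\qquad(m>0),$$

$$\|w\|_\infty\le CM^2r^{3}\delta^\tau+\frac{Cm}{m-3}\,r^{3-m}\|w\|_{W^m}\qquad(m>3).$$

Fix $E$ and the a priori bounds, and take $\tau=1/2$ and $r=c\kappa/M^2$. As $\delta\to0$, the two bounds are $O(|\ln\delta|^{-m})$ and $O(|\ln\delta|^{-(m-3)})$. The second extends the exponent of [14] to every real energy, and requires regularity only of $v_2-v_1$.

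*Proof.* Take $c\le(1+256R)^{-1}$, so that $r\le\kappa$. Put $X=\|\hat w\|_{L^2(|\xi|\le r)}$ and $Y=\|\hat w\|_{L^2(|\xi|>r)}$. We claim that

$$X\le CM^2\big(r^{3/2}\delta^\tau+r\|w\|_2/\kappa\big), \tag{9}$$

with $C$ independent of $c$. For $r\le1$ this follows from Lemma 3, and for $\delta>1$ it follows from $|\hat w|\le CN$. So assume $r>1$ and $\delta\le1$. Then $\kappa\ge1+256RN$.

*Step 1: one circle.* Fix a unit vector $\theta$, and let $\Gamma=\{a: a\cdot\theta=0,\ |a|=\kappa\}$, with arc length $da$. For $f\in L^2(D)$, the function $F(y)=\int f(y+s\theta)\,ds$ on the plane $\theta^\perp$ vanishes for $|y|>R$ and satisfies $\|F\|_2^2\le2R\|f\|_2^2$. Lemma 1 with $d=2$, applied to $F$, gives

$$\int_\Gamma\Big|\int_Df\,e_a\Big|^2da\le C\|f\|_2^2 . \tag{10}$$

The proof of (6) applies to all $a_1,a_2\in\Gamma$. By (2) and (3), on $D$ we have $u_j=T_je_{a_j}$, where

$$T_j=-1_DG_j\,(I-1_D\Pi+v_jG_j)^{-1}v_j,\qquad \|T_j\|_{L^2(D)\to L^2(D)}\le CN/\kappa .$$

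Here $G_1,G_2$ are the multipliers for $b=\rho\theta$ and $b=-\rho\theta$, so $T_j$ does not depend on $a_1,a_2$. For $g\in L^2(D)$, apply (10) to $f=T_j^{t}g$, where $T_j^t$ is the transpose. This gives

$$\int_\Gamma\Big|\int_Dg\;T_je_a\Big|^2da\le CN^2\kappa^{-2}\|g\|_2^2 .$$

For the first integral in (6), use this in the variable $a_1$ with $g=w(e_{a_2}+u_2)$. For the second, use it in $a_2$ with $g=we_{a_1}$. In both cases $\|g\|_2\le CM\|w\|_2$, and integration in the remaining variable contributes a factor $2\pi\kappa$. Thus the function

$$h(\xi)=\Big(\max\big\{0,\ (2\pi)^{3/2}|\hat w(-\xi)|-C_1M^2\delta^\tau\big\}\Big)^2$$

satisfies

$$\int_\Gamma\int_\Gamma h(a_1+a_2)\,da_1\,da_2\le CM^4\|w\|_2^2/\kappa . \tag{11}$$

*Step 2: all circles.* Average (11) over the unit vectors $\theta$. The left side becomes the integral of $h$ against a rotation-invariant measure. So we may replace $h(\xi)$ by its mean $\bar h(|\xi|)$ over the sphere of radius $|\xi|$. If $\varphi\in[0,\pi]$ is the angle between $a_1$ and $a_2$, then $t=|a_1+a_2|=2\kappa\cos(\varphi/2)$ and $|dt/d\varphi|\le\kappa$. The average therefore equals

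$$4\pi\kappa^2\int_0^\pi\bar h\big(2\kappa\cos(\varphi/2)\big)\,d\varphi\ \ge\ 4\pi\kappa\int_0^{r}\bar h(t)\,dt\ \ge\ \frac{\kappa}{r^2}\int_{|\xi|\le r}h .$$

Hence $\int_{|\xi|\le r}h\le CM^4r^2\|w\|_2^2/\kappa^2$, which proves (9).

*Step 3: absorption.* Since $\|w\|_2\le X+Y$, for $c$ small enough (9) gives

$$X\le CM^2r^{3/2}\delta^\tau+Y .$$

Together with (8), this proves the $L^2$ estimate. For the $L^\infty$ estimate, use

$$\|w\|_\infty\le Cr^{3/2}X+(2\pi)^{-3/2}\|\hat w\|_{L^1(|\xi|>r)},$$

then (8) and the bound $Y\le Cr^{3/2-m}\|w\|_{W^m}$, which holds for $m>3$ by the definition of the norm. ∎

## References

[1] S. Agmon, L. Hörmander, Asymptotic properties of solutions of differential equations with simple characteristics, *J. Analyse Math.* 30 (1976), 1–38.

[2] G. Alessandrini, Stable determination of conductivity by boundary measurements, *Appl. Anal.* 27 (1988), 153–172.

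[3] L. Chen, Y. Jiang, H. Liu, L. Tao, Determining $W^{1,n}$ conductivities for Calderón's problem in $\mathbb R^n$, arXiv:2610.01529.

[4] D. Donoho, P. Stark, Uncertainty principles and signal recovery, *SIAM J. Appl. Math.* 49 (1989), 906–931.

[5] B. Haberman, D. Tataru, Uniqueness in Calderón's problem with Lipschitz conductivities, *Duke Math. J.* 162 (2013), 497–516.

[6] P. Hähner, A periodic Faddeev-type solution operator, *J. Differential Equations* 128 (1996), 300–308.

[7] G. M. Henkin, R. G. Novikov, The $\bar\partial$-equation in the multidimensional inverse scattering problem, *Russian Math. Surveys* 42:3 (1987), 109–180.

[8] M. I. Isaev, R. G. Novikov, Energy and regularity dependent stability estimates for the Gel'fand inverse problem in multidimensions, *J. Inverse Ill-Posed Probl.* 20 (2012), 313–325.

[9] M. I. Isaev, R. G. Novikov, Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem, *Inverse Problems* 30 (2014), 095006; arXiv:1404.0342.

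[10] V. Isakov, Increasing stability for the Schrödinger potential from the Dirichlet-to-Neumann map, *Discrete Contin. Dyn. Syst. Ser. S* 4 (2011), 631–640.

[11] V. Isakov, S. Nagayasu, G. Uhlmann, J.-N. Wang, Increasing stability of the inverse boundary value problem for the Schrödinger equation, *Contemp. Math.* 615 (2014), 131–141; arXiv:1302.0940.

[12] V. Isakov, J.-N. Wang, Increasing stability for determining the potential in the Schrödinger equation with attenuation from the Dirichlet-to-Neumann map, *Inverse Probl. Imaging* 8 (2014), 1139–1150.

[13] T. Liimatainen, M. Salo, W. Trad, Improved stability of low Fourier modes in inverse problems for potentials, arXiv:2608.20673.

[14] R. G. Novikov, New global stability estimates for the Gel'fand–Calderón inverse problem, *Inverse Problems* 27 (2011), 015001; arXiv:1002.0153.

[15] J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987), 153–169.

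[16] R. Weder, Generalized limiting absorption method and multidimensional inverse scattering theory, *Math. Methods Appl. Sci.* 14 (1991), 509–524.
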